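# Tilting modules in standard Levi form: an exact multiplicity formula and an effective bound for Lusztig's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\chi$ be a $p$-character in standard Levi form. Westaway described wall-crossing on the indecomposable tilting $U_\chi(\mathfrak g)$-modules for $p\ge h$, up to undetermined lower summands. We determine all summands, all tilting characters and all graded decomposition numbers, in terms of ranks modulo $p$ of explicit integer matrices that do not depend on $p$. The character formulas hold in every block and do not require $p\ge h$. They come from a description of the whole tilting category by Bott–Samelson bimodules. We deduce an explicit bound on $p$ for Lusztig's conjecture in standard Levi form.

## 1. Introduction

### 1.1 Setting

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$. We assume only Jantzen's standard hypotheses: the derived group is simply connected, $p$ is good, and $\mathfrak g$ has a nondegenerate invariant form. For $GL_n$, every prime is allowed.

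Let $X,Y$ be the character and cocharacter lattices, $\Pi\subset\Phi^+\subset\Phi$ the roots, $W$ the Weyl group and $h$ the Coxeter number. Fix $\rho\in X$ with $\langle\rho,\alpha^\vee\rangle=1$ for $\alpha\in\Pi$. The group $W_a=W\ltimes\mathbb Z\Phi$ acts on $V=X\otimes\mathbb R$, with fundamental alcove $C$. Write $\bar x$ for the linear part of $x\in W_a$ and $W_z$ for the stabiliser of $z\in V$.

Fix $I\subset\Pi$ and the corresponding $\chi$ in standard Levi form. Let $\mathscr C_\chi$ be Jantzen's category of $X/\mathbb ZI$-graded $U_\chi(\mathfrak g)$-modules [W1, §2.2]. Put $W_{I,a}=W_I\ltimes\mathbb ZI$. Fix a linear form $\operatorname{ht}$ on $V$ equal to $0$ on $I$ and $1$ on $\Pi\setminus I$.

**We label the weight $\lambda$ by the point $z=(\lambda+\rho)/p$.** Thus $Z_\chi(z)$, $L_\chi(z)$, $Q_\chi(z)$ and $T_\chi(z)$ denote the baby Verma, simple, indecomposable projective and indecomposable tilting modules. They depend only on $W_{I,a}z$.

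### 1.2 Previous results

For $p\ge h$, Westaway [W1, Theorem 1.1] shows that a wall-crossing functor $\Theta_s$ either doubles an indecomposable tilting module, or produces the next one together with unspecified lower summands. His Theorem 1.2 constructs bases of certain Hom spaces inductively. His stated longer-term aim is to understand the decomposition numbers.

For $\chi=0$ much more is known. Andersen–Jantzen–Soergel [AJS] and Abe [Ab] describe the projectives combinatorially for $p>h$. Fiebig [Fi] gives an explicit bound for Lusztig's conjecture. Riche–Williamson [RW1, RW2] and Sobaje [So] obtain the characters from $p$-Kazhdan–Lusztig polynomials.

For general $I$, Lusztig [Lu, 13.17] conjectured a formula for the decomposition numbers. Bezrukavnikov–Mirković [BM] construct a geometric model for $p>h$, and their results imply the conjecture for $p\gg0$; see [BL, §1.3]. Bezrukavnikov–Losev [BL] give further character formulas for $p\gg0$. Neither paper gives an explicit bound. A related model by semi-infinite sheaves for $\chi\ne0$ is left to future work in [RS, §1.4].

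### 1.3 Results

A *word* is a tuple $\mathbf a=(\nu;s_1,\dots,s_n)$, where $\nu\in X$ and the $s_i$ are reflections in walls of $C$. Its set of *galleries* is
$$\Gamma(\mathbf a)=\{\gamma=(x_0,\dots,x_n)\in W_a^{n+1}:\ \nu\in x_0\overline C,\ \ x_i\in\{x_{i-1},x_{i-1}s_i\}\}.$$

Let $S=\operatorname{Sym}_{\mathbb Z}Y$. If $\bar s=s_\beta$ with $\beta\in\Phi^+$, put $\partial_sf=(f-s_\beta f)/\beta^\vee$. Let $\partial_{w_0}$ be the Demazure operator of the longest element of $W$. On the ring $E=S^{\otimes(n+2)}$ define
$$\operatorname{ev}_\gamma(f\otimes f_0\otimes\dots\otimes f_n)=f\,\bar x_0(f_0)\cdots\bar x_n(f_n),$$
$$\textstyle\int f\otimes f_0\otimes\dots\otimes f_n=f\,\partial_{w_0}\big(f_0\,\partial_{s_1}(f_1\cdots\partial_{s_n}(f_n)\cdots)\big).$$

Fix $c\in\overline C$ and put $\gamma(c)=x_n(c)$. For a field $F$ and $D\subset V$, let
$$E_F(D)=\{e\in E\otimes F:\ \operatorname{ev}_\gamma e=0\text{ whenever }\gamma(c)\notin D\}.$$
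For $z\in W_ac$, let $r_F(\mathbf a,z)$ be the rank of the pairing
$$E_F(z+\mathbb N\Pi+\mathbb ZI)\times E_F(\{y:\operatorname{ht}y\le\operatorname{ht}z\})\to F,\qquad (e,e')\mapsto\text{constant term of }\textstyle\int ee'.\tag{1}$$
Formula (6) below expresses $r_F$ through the ranks of three integer matrices.

**Theorem A.** *Let $c\in\overline C\cap\frac1pX$. For every word $\mathbf a$ there is a tilting module $T_\chi(\mathbf a)$ having a filtration with factors $Z_\chi(\gamma(c))$, $\gamma\in\Gamma(\mathbf a)$. It decomposes as*
$$T_\chi(\mathbf a)\cong\bigoplus_{z\in W_{I,a}\backslash W_ac}T_\chi(z)^{\oplus r_{\mathbb F_p}(\mathbf a,z)}.$$
*For $x\in W_a$, the number $r_{\mathbb F_p}(\mathbf a,x(c))$ is unchanged if $c$ is replaced by any point of its facet.*

By the last sentence, the matrices can be chosen independently of $p$.

Let $R$ be the completion of $S(\mathfrak h)=S\otimes k$ at the origin, $\mathfrak m$ its maximal ideal and $K$ its fraction field. Let $R^c$ be the ring of $\overline W_c$-invariants. Put
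$$M(\mathbf a)=R\otimes_{R^W}R\otimes_{R^{s_1}}R\otimes\dots\otimes_{R^{s_n}}R.$$
The maps $\operatorname{ev}_\gamma$ identify the algebra $K\otimes_RM(\mathbf a)$ with $K^{\Gamma(\mathbf a)}$. So an $(R,R^c)$-bimodule map $f:M(\mathbf a)\to M(\mathbf b)$ has a matrix $(f_{\delta\gamma})$.

**Theorem B.** *Let $\mathcal H^{\ge}$ consist of the bimodule maps with $f_{\delta\gamma}=0$ unless $\delta(c)-\gamma(c)\in\mathbb N\Pi+\mathbb ZI$. Let $\mathcal H^>\subset\mathcal H^\ge$ consist of those with also $f_{\delta\gamma}=0$ when $\delta(c)-\gamma(c)\in\mathbb ZI$. Then, compatibly with composition,*
$$\operatorname{Hom}_{\mathscr C_\chi}(T_\chi(\mathbf a),T_\chi(\mathbf b))\cong k\otimes_R(\mathcal H^\ge/\mathcal H^>).$$

Lemma 7 attaches an explicit word $\mathbf a_z$ to each $z$. Put $d(z,u)=r_{\mathbb F_p}(\mathbf a_z,u)$.

**Corollary C.** *We have $d(z,z)>0$. If $u\notin W_{I,a}z$ and $d(z,u)\neq0$, then $\operatorname{ht}u<\operatorname{ht}z$. With sums over $u\in W_{I,a}\backslash W_ac$:*

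1. *The tilting characters are determined by the recursion*
$$\sum_u d(z,u)\,(T_\chi(u):Z_\chi(y))=\#\{\gamma\in\Gamma(\mathbf a_z):\gamma(c)\in W_{I,a}y\}.$$
2. *If $Z_\chi(z^\flat)$ is the factor of least height in $T_\chi(z)$, then*
$$[Z_\chi(y):L_\chi(z^\flat)]=\frac{|W_{I,a}\cap W_y|}{|W_I|}\,(T_\chi(z):Z_\chi(y)).$$
*Every simple module is of the form $L_\chi(z^\flat)$.*
3. *If $c\in C$, the multiplicities in $\Theta_sT_\chi(u)=\bigoplus_yT_\chi(y)^{\oplus m_s(u,y)}$ are determined by the recursion*
$$\sum_ud(z,u)\,m_s(u,y)=r_{\mathbb F_p}(\mathbf a_zs,y),$$
*where $\mathbf a_zs$ is $\mathbf a_z$ with $s$ appended.*

Part 3 determines the lower summands in Westaway's theorem.

**Theorem D.** *Let $G$ be semisimple and $\ell=\sum_{\beta\in\Phi^+}\langle\rho,\beta^\vee\rangle$. For*
$$p>(48\ell)^{2\ell\,8^\ell},$$
*the multiplicities in Corollary C, indexed by elements of $W_a$, depend only on $\Phi$, $I$ and the facet of $c$. Hence Lusztig's conjecture [Lu, 13.17] holds for these primes, for every $I$.*

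For $I=\emptyset$, $p>h$ and regular $c$, Theorem B is Abe's theorem. For $I=\emptyset$ an effective bound is already in [Fi]. To my knowledge the results are new for general $I$, and Theorem B is new for $p<h$ even when $\chi=0$.

The proof places $\chi$ in a graded family of $p$-characters containing a regular nilpotent one, where the enveloping algebra is Azumaya. The use of regular $p$-characters is inspired by [BR]. The deformation over $R$ and the reduction to rank one come from [AJS]; see also [W2]. Section 3 adapts ideas of Abe and Fiebig–Lanini [Ab, FL] to singular blocks. The pairing (1) is modelled on the intersection forms of [JMW], and bounding determinants follows the strategy of [Fi].

## 2. Standard facts

Write $H_\beta\in\mathfrak h$ for the image of $\beta^\vee$. We use the following results.

**(F1)** [J1, §§10–11; J2, §2] Projectives and injectives coincide in $\mathscr C_\chi$. The graded piece of $Z_\chi(z)$ of maximal height is simple over the Levi subalgebra $\mathfrak g_I$ and generates $Z_\chi(z)$. The head of $Z_\chi(z)$ is simple and determines $W_{I,a}z$. The same holds for the socle, since duals of baby Verma modules are baby Verma modules for $-\chi$. Also
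$$(Q_\chi(z):Z_\chi(y))=\frac{|W_I|}{|W_{I,a}\cap W_y|}\,[Z_\chi(y):L_\chi(z)].$$

**(F2)** [W1, §§3.1–3.2; Li] The tilting modules are the projective modules. The module $T_\chi(z)$ contains $Z_\chi(z)$. It is filtered by modules $Z_\chi(y)$ with $y\in W_{I,a}z$ or $\operatorname{ht}y<\operatorname{ht}z$. Thus $T_\chi(z)$ is the injective hull of $\operatorname{soc}Z_\chi(z)$, and a tilting module is determined by its baby Verma multiplicities.

**(F3)** [J1; St] We have $\mathbb Z\Phi\cap pX=p\mathbb Z\Phi$. Over any extension field of $k$, the stabiliser in $W$ of $\xi\in\mathfrak h^*$ is a parabolic subgroup, generated by the $s_\beta$ with $\xi(H_\beta)=0$. The $H_\beta$, $\beta\in\Phi^+$, are pairwise non-proportional. (For the last point, the simple $H_\alpha$ are independent, and one checks rank two using that $p$ is good.)

Call $c$ *admissible* if $\overline W_c$ is parabolic. Points on at most one reflecting hyperplane are admissible. So is every $c\in\frac1pX$, because (F3) shows that $\overline W_c$ is the stabiliser of the image of $pc$ in $\mathfrak h^*$.

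**(F4)** [De] For a parabolic subgroup $W'\subset W$, the ring $R$ is a free Frobenius extension of $R^{W'}$, with the longest Demazure operator as trace. The module $R\otimes_{R^{W'}}R$, viewed inside the functions $W'\to R$, has a Schubert basis $(\xi_u)_{u\in W'}$. It satisfies $\xi_u(u)\ne0$, and $\xi_u(u')=0$ unless $u'\ge u$ in the Bruhat order.

**(F5)** [BGn; Ta; BGl] Let $U=U(\mathfrak g)$ and let $Z_p$ be its $p$-centre. The centre of $U$ is $Z_p\otimes_{Z_p^G}U^G$. The Harish-Chandra isomorphism $U^G\cong S(\mathfrak h)^W$ identifies $Z_p^G$ with $k[H^p-H^{[p]}:H\in\mathfrak h]^W$. The algebra $U$ is Azumaya of degree $p^{|\Phi^+|}$ at all points over a regular nilpotent $p$-character.

**(F6)** [FP; J1, §7] If a semisimple $p$-character $\xi$ has centraliser $\mathfrak l$, parabolic induction is an equivalence from $U_\xi(\mathfrak l)$-modules to $U_\xi(\mathfrak g)$-modules. Its inverse takes invariants of the nilradical.

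## 3. A combinatorial category

Let $c\in\overline C$ be admissible. Put $\mathcal O=W_ac$ and $\mathcal Z_c=R\otimes_{R^W}R^c$, an $R$-algebra through its first factor. For $z=x(c)$, let $R_z$ be $R$ with $f\otimes g$ acting by $f\,\bar x(g)$. Then $R_y\cong R_z$ as $\mathcal Z_c$-modules if and only if $y-z\in\mathbb Z\Phi$.

An object of the category $\mathcal K_c$ is a $\mathcal Z_c$-module $M$, finitely generated and torsion-free over $R$, with a decomposition
$$K\otimes_RM=\bigoplus_{z\in\mathcal O}M_z,$$
where $M_z$ is a sum of copies of $K\otimes R_z$. Its *support* is $\{z:M_z\neq0\}$. We regard $R_z$ as supported at $z$.

A *morphism* $M\to N$ is a $\mathcal Z_c$-linear map sending each $M_z$ into $\bigoplus_{\nu\in\mathbb N\Pi}N_{z+\nu}$. Put $M_D=M\cap\bigoplus_{z\in D}M_z$. This is functorial whenever $D+\mathbb N\Pi\subset D$.

For $\beta\in\Phi^+$, a *$\beta$-string* is an orbit of $\langle s_\beta\rangle\ltimes\mathbb Z\beta$, totally ordered in the direction of $\beta$. These orders generate a partial order $\preceq$ on $\mathcal O$. As an order on $W_a/W_c$, it depends only on the facet of $c$. Upper sets for $\preceq$ are stable under adding $\mathbb N\Pi$.

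Let $\mathfrak q$ be a height one prime of $R$, and let $A=\widehat{R_{\mathfrak q}}$. A *$\mathfrak q$-string* means a $\beta$-string if $H_\beta\in\mathfrak q$, and a single point if $\mathfrak q$ contains no $H_\beta$. Objects and morphisms over $A$ are defined as over $R$.

Given a total order refining $\preceq$, the *layer* $M_{[z]}$ is $M_{\ge z}/M_{>z}$, viewed as a submodule of $M_z$. Call $M$ *good* if:

- **(a)** for every $\mathfrak q$, the object $A\otimes M$ is isomorphic to a direct sum of objects, each supported on one $\mathfrak q$-string;
- **(b)** for some total order refining $\preceq$, all layers are free over $R$.

**Lemma 1.** *The layers of a good object do not depend on the total order. Hence, for upper sets $\Omega'\subset\Omega$, the module $M_\Omega/M_{\Omega'}$ is free, and it has a filtration, natural in $M$, with quotients $M_{[z]}$ for $z\in\Omega\setminus\Omega'$.*

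*Proof.* Only the order on the finite support matters. Any two linear extensions of a finite poset are connected by swaps of adjacent incomparable elements.

Start with an order having free layers, and let $y<z$ be adjacent and incomparable. The image $N$ of $M_{\ge y}$ in $M_y\oplus M_z$ is an extension of two layers, so it is free. No string contains both $y$ and $z$, and morphisms have no components between $y$ and $z$. By (a), the projection onto $M_y$ therefore preserves $A\otimes N$ for every $\mathfrak q$.

Since $R$ is normal and $N$ is free, this projection preserves $N$. Thus $N=M_{[y]}\oplus M_{[z]}$, and the swap changes no layer. For the last assertion, choose an order in which $\Omega'$ and $\Omega$ are final segments. ∎

A morphism of good objects is a *cover* if it is surjective on all layers. A good object is *projective* if morphisms from it lift along all covers.

Fix $o\in C$. The map $q:W_ao\to W_ac$, $x(o)\mapsto x(c)$, preserves $\preceq$. Define $\operatorname{Res}:\mathcal K_o\to\mathcal K_c$ by restricting scalars and setting $(\operatorname{Res}M)_z=\bigoplus_{q(y)=z}M_y$.

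Define $\operatorname{Ind}:\mathcal K_c\to\mathcal K_o$ by $N\mapsto N\otimes_{R^c}R$. Here $N_z\otimes_{R^c}R$ splits, by Galois theory, into components indexed by $q^{-1}(z)$.

**Lemma 2.** *The functors $\operatorname{Res}$ and $\operatorname{Ind}$ are biadjoint. They preserve good objects, covers and projective objects.*

*Proof.* They are biadjoint on modules by (F4). By naturality, the units and counits respect the decompositions indexed by $\mathcal O$. They respect the finer decompositions too, because the $R_y$ with $y\in q^{-1}(z)$ are pairwise non-isomorphic. This proves biadjointness.

Clearly $\operatorname{Res}$ preserves (a). For $\operatorname{Ind}$, suppose that an object $N$ over $A$ is supported on the $\mathfrak q$-string of $x(c)$. Then $\operatorname{Ind}N$ is supported on the $\mathfrak q$-strings of the points $xu(o)$, $u\in W_c$.

The algebra $A\otimes\mathcal Z_o$ is a product of local rings. By (F3), $R_{w(o)}$ and $R_{w'(o)}$ belong to the same factor exactly when $\bar w'\bar w^{-1}$ is $1$, or is $s_\beta$ with $H_\beta\in\mathfrak q$. For $w=xu$ and $w'=xu'$, the element $w'w^{-1}$ fixes $x(c)$. In these two cases it is therefore $1$, or a reflection in $\langle s_\beta\rangle\ltimes\mathbb Z\beta$. So the idempotents of $A\otimes\mathcal Z_o$ split $\operatorname{Ind}N$ along strings, which proves (a).

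Now choose total orders on both orbits, refining $\preceq$, for which $q$ is monotone. Then $(\operatorname{Res}M)_{[z]}$ is filtered by the $M_{[y]}$ with $q(y)=z$. By flatness of $R$ over $R^c$,
$$(\operatorname{Ind}N)_{[y]}=N_{[z]}\otimes_R(\operatorname{Ind}R_z)_{[y]},\qquad z=q(y).$$
Identify $q^{-1}(z)$ with $W_z$, taking as base point the alcove lying below all hyperplanes through $z$. Then $\preceq$ refines the Bruhat order of $W_z$. The Schubert basis shows that $(\operatorname{Ind}R_z)_{[y]}$ is free of rank one.

Thus both functors preserve (b) and covers. By adjunction they preserve projectives. ∎

Make $M(\mathbf a)$ an object of $\mathcal K_c$ by placing the gallery $\gamma$ at $\gamma(c)$.

**Proposition 3.** *The object $M(\mathbf a)$ is good and projective.*

*Proof.* Consider $R_\nu$ on the orbit $\nu+\mathbb Z\Phi$, for which the algebra $\mathcal Z$ is $R$. It represents $N\mapsto N_{\nu+\mathbb N\Pi}$, and $\nu+\mathbb N\Pi$ is an upper set. So $R_\nu$ is projective by Lemma 1.

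We obtain $M(\mathbf a)$ from $R_\nu$ by applying $\operatorname{Ind}$, then $\operatorname{Ind}\operatorname{Res}$ for generic points of the walls of $s_1,\dots,s_n$, and finally $\operatorname{Res}$ for $c$. Apply Lemma 2. ∎

This construction does not need $C$ to contain a point of $\frac1pX$. That is why $p<h$ causes no difficulty.

## 4. A family of $p$-characters

### 4.1 Verma flags

Write $\pi:\mathfrak h\to R$ for the inclusion. Let $\Lambda=R[t_\alpha:\alpha\in\Pi]$, graded by $X$ with $\deg t_\alpha=-p\alpha$. Define $Z_p\to\Lambda$ by
$$H^p-H^{[p]}\mapsto\pi(H)^p-\pi(H^{[p]}),\qquad e_{-\alpha}^p\mapsto t_\alpha\quad(\alpha\in\Pi),$$
sending the $p$-th powers of all other root vectors to $0$. Put $\mathcal U=U\otimes_{Z_p}\Lambda$.

We consider finitely generated $X$-graded $\mathcal U$-modules on which $H$ acts in degree $\lambda$ by $\lambda(H)+\pi(H)$. The Verma module $Z(z)$ of highest weight $pz-\rho$ is free of rank $p^{|\Phi^+|}$ over $\Lambda$. The usual highest weight arguments [AJS, §2] apply, also with $A$ or $K$ in place of $R$:

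- An extension with submodule $Z(z)$ and quotient $Z(y)$ splits unless $z>y$ in the dominance order, since a lift of the generator is otherwise a highest weight vector. So Verma flags can be arranged along any total order refining dominance, with the highest factors as submodules.
- Summands of a module with a Verma flag have Verma flags. Indeed, a maximal weight space is $R$-free and freely generates a sum of Verma modules, with a Verma flag on the quotient. This passes to summands by induction, because $R$ is local.
- The subalgebra generated by $\Lambda$ and $\mathfrak h$ is a product of copies of $\Lambda$. So the functor taking the degree $\lambda$ part is represented by a shifted summand of $\mathcal U$, which has a Verma flag by PBW. Thus there are enough projectives, and they have Verma flags.

For $c\in\overline C\cap\frac1pX$, let $\mathcal V_c$ be the category of modules with a Verma flag labelled by $W_ac$. An element $f\in U^G=S(\mathfrak h)^W$ acts on $Z(z)$ by $f(pz+\pi)$. By (F3), this character modulo $\mathfrak m$, together with the class of $pz$ modulo $\mathbb Z\Phi$, determines $W_az$. So every module with a Verma flag is a direct sum of modules in the various $\mathcal V_c$.

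Write $z^+$ for the successor of $z$ in its $\beta$-string.

**Lemma 4.** *Let $P$ be projective, and let $A=\widehat{R_{\mathfrak q}}$ with $\mathfrak q$ of height at most one. If $\mathfrak q$ contains no $H_\beta$, then $A\otimes P$ is a direct sum of Verma modules. If $H_\beta\in\mathfrak q$, it is a direct sum of modules whose Verma factors have labels*
$$\{z\}\text{ with }\langle z,\beta^\vee\rangle\in\mathbb Z,\qquad\text{or}\qquad\{z,z^+\}\text{ with }\langle z,\beta^\vee\rangle\notin\mathbb Z.$$

*Proof.* Reduce modulo $\mathfrak q$ and all $t_\alpha$. The degree zero endomorphism ring of $A\otimes P$ is finite over the complete ring $A$ and surjects onto that of the reduction. So decompositions lift, and it suffices to find the characters of the indecomposable projectives over the residue field. The simple modules there are highest weight modules, hence absolutely simple, so we may pass to the algebraic closure.

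The $p$-character is now semisimple. In the first case its centraliser is $\mathfrak h$. By (F6), the baby Verma modules are then simple and projective.

In the second case its centraliser is $\mathfrak l=\mathfrak h\oplus\mathfrak g_\beta\oplus\mathfrak g_{-\beta}$. Choose $w\in W$ with $\beta\in w\Pi$. Apply (F6), which respects gradings, and twist by the character $\pi$ of $\mathfrak l$. For baby Verma modules defined using $w\Phi^+$, the assertion becomes the familiar description of the graded projectives of restricted $\mathfrak{sl}_2$. Changing the positive system shifts the labels of baby Verma characters by $w\rho-\rho\in\mathbb Z\Phi$, which preserves the assertion. ∎

In particular, over $K$ the Verma modules are projective, and they are simple modulo the $t_\alpha$. For $y,z\in W_ac$, the graded $K[t]$-module $\operatorname{Hom}_{\mathcal U}(K\otimes Z(y),K\otimes Z(z))$ is therefore zero unless $z-y\in\mathbb Z\Phi$. In that case it is free of rank one on the map sending generator to generator, which has degree $p(z-y)$.

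### 4.2 Passing to the regular nilpotent $p$-character

Set all $t_\alpha=1$. By (F5), the resulting algebra is Azumaya over $R\otimes_{Z_p^G}U^G$. This ring is a product of complete local rings with residue field $k$, so the Azumaya algebra splits.

The factor belonging to $c$ is $\mathcal Z_c$. Indeed, the Artin–Schreier map is étale and $W$-equivariant, so it identifies the completion of $Z_p^G$ with $R^W$. Translation by $pc$ identifies the completion of $U^G$ at $pc$ with $R^c$.

Choose a primitive idempotent $\epsilon$ in the matrix algebra over $\mathcal Z_c$. For $N\in\mathcal V_c$ put
$$\mathbb VN=\epsilon\big(N/(t_\alpha-1:\alpha\in\Pi)N\big).$$
This functor is exact on $\mathcal V_c$. We have $\mathbb VZ(z)\cong R_z$, because $f(pz+\pi)=f(pc+\bar x^{-1}\pi)$ for $z=x(c)$.

A choice of decomposition of $K\otimes N$ into Verma modules makes $\mathbb VN$ an object of $\mathcal K_c$. The functor $\mathbb V$ sends an ordered Verma flag to the filtration by the $(\mathbb VN)_{\ge z}$, so (b) holds. By Lemma 4, **$\mathbb VP$ is good for projective $P$.** It is also a projective $\mathcal Z_c$-module.

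**Lemma 5.** *Let $N,N'\in\mathcal V_c$, one of them projective. Put $M=\mathbb VN$ and $M'=\mathbb VN'$.*

1. *The $\Lambda$-module $\operatorname{Hom}_{\mathcal U}(N,N')$ commutes with base change. It has a homogeneous basis $(\phi_i)$, with degrees $p\nu_i\in p\mathbb Z\Phi$.*
2. *The $\mathbb V\phi_i$ form an $R$-basis of $\operatorname{Hom}_{\mathcal Z_c}(M,M')$.*
3. *Let $D\subset\mathbb Z\Phi$ satisfy $D+\mathbb N\Pi\subset D$. The maps sending each $M_y$ into $\bigoplus_{\nu\in D}M'_{y+\nu}$ have basis $\{\mathbb V\phi_i:\nu_i\in D\}$.*

*In particular, $\mathbb V$ identifies degree zero maps $N\to N'$ with morphisms $M\to M'$.*

*Proof.* The algebra $\mathcal U$ is a Frobenius extension of $\Lambda$, with the coefficient of the top PBW monomial as trace; see [FP, §1]. Hence
$$\operatorname{Hom}_{\mathcal U}(\mathcal U,N')=N',\qquad\operatorname{Hom}_{\mathcal U}(N,\mathcal U)=\operatorname{Hom}_\Lambda(N,\Lambda).$$
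Passing to summands, our Hom module is $\Lambda$-projective and commutes with base change. It is graded free by graded Nakayama. Homomorphisms preserve $\mathfrak h$-eigenvalues, so their degrees lie in $\mathbb Z\Phi\cap pX=p\mathbb Z\Phi$. This proves 1. Part 2 follows by setting $t_\alpha=1$ and applying the Morita equivalence.

Over $K[t]$ there is a second homogeneous basis, given by the generator-to-generator maps between Verma summands. The transition matrices in both directions have homogeneous polynomial entries in $t$. So, in both bases, the elements with degree in $pD$ span the same submodule. Setting $t_\alpha=1$ proves 3 over $K$, and part 2 then gives it over $R$.

Finally, the degree zero maps have basis $t^{\nu_i}\phi_i$ with $\nu_i\in\mathbb N\Pi$. Take $D=\mathbb N\Pi$. ∎

## 5. Bott–Samelson bimodules come from projective modules

**Theorem 6.** *For every word $\mathbf a$ there is a projective $P(\mathbf a)\in\mathcal V_c$ with $\mathbb VP(\mathbf a)\cong M(\mathbf a)$ in $\mathcal K_c$.*

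*Proof.* Fix a total order refining dominance. Let $P\in\mathcal V_c$ be projective, $M=\mathbb VP$, and let $N$ be good. We first prove that
$$\text{every morphism }M\to N/N_{\ge y}\text{ lifts to a morphism }M\to N/N_{>y}.\tag{2}$$

*Step 1: (2) holds over $A=\widehat{R_{\mathfrak q}}$ for $\mathfrak q$ of height one.* We may replace $A\otimes M$ by a summand $M'$ from Lemma 4. By (a), we may replace $A\otimes N$ by an object $N'$ supported on one string.

The module $M'$ is projective over $A\otimes\mathcal Z_c$, so it is a sum of local factors of that algebra. In fact it is a single factor. This is clear in rank one. In rank two, the characters of $R_z$ and $R_{z^+}$ are distinct but congruent modulo $H_\beta$, so they belong to the same factor.

Consequently $M'$ represents the functor $(-)_D$, where $D=\operatorname{supp}M'+\mathbb N\Pi$. This set is closed under taking successors in $\mathfrak q$-strings. In the rank two case, this follows from $(z+\nu)^+=z^++\nu$ and $(z^+)^+=z+\beta$. In the rank one case with $H_\beta\in\mathfrak q$, it follows from $z^+=z+\beta$.

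On the string supporting $N'$, the sets $D$ and $\{u:u\ge y\}$ are therefore nested. So $N'_D\to(N'/N'_{\ge y})_D$ is surjective: either the target is zero, or every preimage of an element of the target lies in $N'_D$. This gives the local lift.

*Step 2: (2) holds over $R$.* Put $\mathcal H=\operatorname{Hom}_{\mathcal Z_c}(M,N_{[y]})$, and let $\mathcal H_0\subset\mathcal H$ be the submodule of morphisms. The layer $N_{[y]}$ is a sum of copies of $\mathbb VZ(y)$. So Lemma 5 shows that $\mathcal H/\mathcal H_0$ is free over $R$.

Since $M$ is $\mathcal Z_c$-projective, there is a $\mathcal Z_c$-linear lift $g$. Let $g_y\in K\otimes\mathcal H$ be its component in $N_y$. Then $g$ is a morphism exactly when $g_y\in K\otimes\mathcal H_0$. We are free to change $g$ by any element of $\mathcal H$.

By Step 1, the class of $g_y$ in $K\otimes(\mathcal H/\mathcal H_0)$ lies in $A\otimes(\mathcal H/\mathcal H_0)$ for every $\mathfrak q$. By freeness and normality, it lies in $\mathcal H/\mathcal H_0$. Subtracting a representative from $g$ proves (2).

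*Step 3.* Let $N=M(\mathbf a)$, and let $z$ be in its support. Choose a projective $P\in\mathcal V_c$ surjecting onto $Z(z)$. The part of its flag with labels $\ge z$ contains the whole weight space of weight $pz-\rho$, so it also surjects. Hence $\mathbb VP\to R_z$ is surjective on the $z$-layer.

Each basis vector of $N_{[z]}$ gives a morphism $\mathbb VP\to R_z\to N_{[z]}$. Applying (2) repeatedly to the good object $N_{\ge z}$, lift it to $\mathbb VP\to N_{\ge z}\subset N$. The sum over all $z$ and all basis vectors is a cover $\mathbb VP'\to N$, with $P'$ projective.

This cover splits by Proposition 3. By Lemma 5, the resulting idempotent of $\mathbb VP'$ comes from an idempotent of $P'$. Its image is the required $P(\mathbf a)$. ∎

## 6. Proofs of Theorems A and B

For $N\in\mathcal V_c$, let $N^I$ be obtained by setting $t_\alpha=1$ for $\alpha\in I$. It is graded by $X/\mathbb ZI$. Let $N_\chi\in\mathscr C_\chi$ be obtained from $N^I$ by killing $\mathfrak m$ and the remaining $t_\alpha$. Then $Z(z)_\chi=Z_\chi(z)$.

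Define $T_\chi(\mathbf a)=P(\mathbf a)_\chi$. It is projective, hence tilting. The multiplicity of $Z(z)$ in $P(\mathbf a)$ is $\dim_KM(\mathbf a)_z$, so $T_\chi(\mathbf a)$ has the filtration stated in Theorem A.

**Proof of Theorem B.** In the setting of Lemma 5, the degree zero maps $N^I\to N'^I$ have the $R$-basis
$$t^{\nu_i}\phi_i,\qquad \nu_i\in\mathbb N\Pi+\mathbb ZI,\tag{3}$$
where $t_\alpha=1$ for $\alpha\in I$. By Lemma 5(3), setting the remaining $t_\alpha=1$ identifies this module with $\mathcal H^\ge$. The submodule $\mathcal H^>$ is spanned by the elements with $\nu_i\notin\mathbb ZI$.

By base change, $\operatorname{Hom}_{\mathscr C_\chi}(N_\chi,N'_\chi)$ has basis $(\phi_i)_\chi$ with $\nu_i\in\mathbb ZI$. So specialisation to $\chi$ maps the span of (3) onto it, with kernel $\mathfrak m\mathcal H^\ge+\mathcal H^>$. Both specialisations respect composition. ∎

**Proof of Theorem A.** Write $P=P(\mathbf a)$ and $M=M(\mathbf a)$. Put
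$$D=z+\mathbb N\Pi+\mathbb ZI,\qquad\Omega=\{y\in W_ac:\operatorname{ht}y>\operatorname{ht}z\}.$$
Let $P'\subset P$ be the part of the Verma flag labelled by $\Omega$, and let $P''=P/P'$. Then $\mathbb VP''\cong M/M_\Omega$.

*Step 1: detecting summands.* Let $L=\operatorname{soc}Z_\chi(z)$. By (F2), the multiplicity of $T_\chi(z)$ in $P_\chi$ is $\dim\operatorname{Hom}(L,P_\chi)$. Since $P_\chi$ is injective, restriction $\operatorname{Hom}(Z_\chi(z),P_\chi)\to\operatorname{Hom}(L,P_\chi)$ is surjective.

We claim that $\psi:Z_\chi(z)\to P_\chi$ kills $L$ if and only if its composite $\psi''$ to $P''_\chi$ is zero.

If $\psi''=0$, then $\psi$ lands in $P'_\chi$. By (F1), $L$ embeds in no baby Verma factor of $P'_\chi$, so $\psi(L)=0$.

If $\psi''\ne0$, it induces a nonzero map to some factor $Z_\chi(y)$ with $\operatorname{ht}y\le\operatorname{ht}z$. The generator must go to the piece of maximal height. By (F1) this map is surjective, and it is then bijective by dimension. So $\psi$ is injective, and the claim follows.

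*Step 2: translating to $M$.* Apply (3) to the pair $Z(z)$, $P$. Every $\psi$ is the specialisation of a degree zero map $\phi:Z(z)^I\to P^I$. These maps correspond bijectively to the elements $m=\mathbb V\phi(1)\in M_D$.

Consider the image of the generator in $(P'')^I$. No weight of that module has greater height. So the coordinates of this image in a homogeneous basis lie in $R$ and involve no $t_\alpha$.

Thus $\psi''=0$ exactly when these coordinates lie in $\mathfrak m$. This can equally be tested after setting all $t_\alpha=1$. By the Morita equivalence, it means that $m\in M_\Omega+\mathfrak mM$. The multiplicity is therefore
$$\dim_k\operatorname{im}\big(M_D\to k\otimes_RM/M_\Omega\big).\tag{4}$$

*Step 3: the pairing.* By (F4), the algebra $M$ is an iterated Frobenius extension of $R$, with trace $\int$. So $(m,m')\mapsto\int mm'$ is perfect. Distinct $M_y$ are orthogonal, because they multiply to zero in $K^{\Gamma(\mathbf a)}$.

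The dual of the free module $M/M_\Omega$ is thus $M_{\mathcal O\setminus\Omega}$. So (4) is the rank modulo $\mathfrak m$ of the pairing between $M_D$ and $M_{\mathcal O\setminus\Omega}$.

The module $M$ is obtained by flat base change from its uncompleted version, which is a quotient of $E\otimes k$. Hence $M_D$ and $M_{\mathcal O\setminus\Omega}$ are generated over $R$ by the images of the two spaces in (1). Therefore (4) equals $r_k(\mathbf a,z)=r_{\mathbb F_p}(\mathbf a,z)$. This equality holds for every admissible $c$.

*Step 4: dependence on the facet.* Let $\Sigma$ be the upper set for $\preceq$ generated by $W_{I,a}z$, and let $\Sigma'=\Sigma\setminus W_{I,a}z$. Height is constant on $\beta$-strings for $\beta\in\mathbb ZI$, and strictly increasing on the others. Hence $\Sigma'=\Sigma\cap\Omega$. Also $D\subset\Sigma$.

By Lemma 1, the map $M_\Sigma/M_{\Sigma'}\to M_{\Sigma\cup\Omega}/M_\Omega$ is an isomorphism, and $M/M_{\Sigma\cup\Omega}$ is free. So $M_\Sigma/M_{\Sigma'}$ is an $R$-direct summand of $M/M_\Omega$, and (4) equals
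$$\dim_k\operatorname{im}\big(M_D\to k\otimes_RM_\Sigma/M_{\Sigma'}\big).\tag{5}$$
As subsets of $W_a/W_c$, the sets $D$, $\Sigma$ and $\Sigma'$ depend only on the facet. So does (5). ∎

## 7. Proofs of Corollary C and Theorem D

**Lemma 7.** *For $z=x(c)$ there is a word $\mathbf a_z=(\nu;s_1,\dots,s_n)$, depending only on $x$, with $n+|\Phi^+|\le\ell$, such that $\gamma(c)\preceq z$ for all its galleries, with equality for at least one.*

*Proof.* Choose $\nu\in X$ such that $0<\langle y-\nu,\alpha^\vee\rangle<1$ for all $y\in xC$ and $\alpha\in\Pi$. Write $\nu+C=uC$ with $u\in W_a$, and choose a reduced expression $u^{-1}x=s_1\cdots s_n$. Some gallery then ends at $z$. At most $\langle\rho,\beta^\vee\rangle-1$ hyperplanes for the root $\beta$ separate $uC$ from $xC$. This gives the bound on $n$.

Translation by $-\nu$ preserves alcoves and $\preceq$, so we may assume $\nu=0$ and $u=1$. Then $x$ is minimal in $Wx$. Every gallery ends at some $wy(c)$, where $w\in W$, and $y$ is minimal in $Wy$ with $y\le x$ in the Bruhat order. Since $y(c)$ is dominant, $wy(c)\preceq y(c)$.

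By [BB, Theorem 2.5.5], $y$ is joined to $x$ by length-increasing reflections through minimal coset representatives, that is, through dominant alcoves. Each reflecting hyperplane is then $\langle\cdot,\beta^\vee\rangle=j$ with $j\ge1$. It is crossed away from $C$, hence upwards. So $y(c)\preceq x(c)$. ∎

**Proof of Corollary C.** If $y\preceq z$, then $y\in W_{I,a}z$ or $\operatorname{ht}y<\operatorname{ht}z$. So Lemma 7, Theorem A and (F2) give the assertions about $d$.

The identity in part 1 counts baby Verma factors in Theorem A. The recursion terminates, because heights in $W_ac$ form a discrete set and $(T_\chi(u):Z_\chi(y))=0$ for $\operatorname{ht}u<\operatorname{ht}y$.

By (F1), the factors of least height in $Q_\chi(u)$ are the copies of $Z_\chi(u)$. Thus $T_\chi(z)\cong Q_\chi(z^\flat)$, and part 2 follows from (F1) and (F2).

For part 3, the functor $\Theta_s$ is exact and preserves tilting modules. It sends $Z_\chi(x(c))$ to a module with factors $Z_\chi(x(c))$ and $Z_\chi(xs(c))$ [W1, §4]. So $\Theta_sT_\chi(\mathbf a)\cong T_\chi(\mathbf as)$ by (F2). Decompose both sides using Theorem A. This recursion terminates because $\Theta_s$ raises heights by a bounded amount. ∎

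**Proof of Theorem D.** Fix one point in each facet of $\overline C$, independently of $p$. By Theorem A we may compute with these points. We show that $r_{\mathbb F_p}(\mathbf a,z)=r_{\mathbb Q}(\mathbf a,z)$ whenever $b:=n+|\Phi^+|\le\ell$.

Let $r$ be the rank of $G$, and write $\bar s_i=s_{\beta_i}$. In characteristic different from $2$, the elements $1,\beta_i^\vee$ form a basis of the polynomial ring over its $s_i$-invariants. The maps $\operatorname{ev}_\gamma$ and $\int$ are balanced over these invariants. So, in (1), we may replace $E$ by the span of the elements
$$f\otimes f_0\otimes\delta_1\otimes\dots\otimes\delta_n,\qquad\delta_i\in\{1,\beta_i^\vee\},$$
where $f,f_0$ are monomials in the simple coroots.

The spaces in (1) are graded, and $\int$ lowers degree by $b$. So only elements of degree at most $b$ matter. Their number $m$ satisfies
$$m\le2^n\binom{\ell+2r}{2r}\le2^{n+\ell+2r}\le8^\ell,$$
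since $n+r\le\ell$ and $r\le\ell$.

Let $B_0$ be the integer Gram matrix of these elements for the constant term of $\int ee'$. Let $B_1,B_2$ be the integer matrices expressing the two sets of vanishing conditions in (1), coefficient by coefficient. Then $r_F$ is the rank of $B_0$ on $\ker B_1\times\ker B_2$. Row and column reduction gives
$$r_F(\mathbf a,z)=\operatorname{rk}_F\begin{pmatrix}B_0&B_2^{\mathsf T}\\B_1&0\end{pmatrix}-\operatorname{rk}_FB_1-\operatorname{rk}_FB_2.\tag{6}$$
Using all monomials of degree at most $b$ in $E$ instead, (6) holds for every $G$, every word and every field.

We now bound the entries. Each evaluation is a product of at most $\ell$ coroots. The coefficients of a coroot have absolute values summing to at most $\ell$. So the entries of $B_1$ and $B_2$ are bounded by $\ell^\ell$.

For coroots $y_1,\dots,y_j$ we have
$$\partial_{s_\beta}(y_1\cdots y_j)=\sum_i\langle\beta,y_i\rangle\,s_\beta(y_1\cdots y_{i-1})\,y_{i+1}\cdots y_j,\qquad|\langle\beta,y_i\rangle|\le3.$$
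Applying this $b$ times bounds the entries of $B_0$ by $3^bb!\le(3\ell)^\ell$.

Each matrix in (6) has rank at most $2m$. So all its nonzero minors have absolute value at most
$$\big(2m(3\ell)^\ell\big)^{2m}\le(48\ell)^{2\ell\,8^\ell}.$$
For larger $p$, none of the three ranks drops modulo $p$.

By Lemma 7, all the numbers $d(z,u)$ are then independent of $p$. By Corollary C(1) and (2), so are the tilting characters and the decomposition numbers. The tilting characters in turn determine the $m_s(u,y)$.

Lusztig's formula does not involve $p$ and holds for all sufficiently large $p$ [BM; BL, §1.3]. It therefore holds throughout the stated range. ∎
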